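\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CM}{\mathcal{C}_{MCC}}
\newcommand{\Rin}{\mathcal{R}_{in}}
\newenvironment{pf}[1][]{\par\smallskip\noindent\textit{Proof#1:} }{\hfill$\blacksquare$\par\smallskip}

\title{On the Capacity of MIMO Cognitive Radios:\\ Sum Capacity and Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian MIMO interference channel in which a cognitive transmitter knows the message of a licensed transmitter. Sridharan and Vishwanath showed that dirty paper coding maximizes $\mu R_p+R_c$ for $\mu\geq1$ if the channel satisfies a certain condition. We remove the condition, which gives the sum capacity of every such channel. For $\mu<1$ we derive a new outer bound. It gives the entire capacity region of the scalar channel with cross gains $b\geq1$ and $0\leq a\leq 1/b$, and of any parallel combination of such channels. This settles the cognitive Z-channel and the degraded channel. It also gives the corner point of maximum cognitive rate for every scalar channel in strong interference. Finally, for all $b>1$ and $a>1/b$ there are powers at which a non-Gaussian input beats the largest known inner bound evaluated with Gaussian variables. The threshold $ab=1$ is therefore sharp.
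\end{abstract}

\section{Introduction}
A cognitive radio shares a band with a licensed user and adapts to what it knows of that user's transmission. In the model of Devroye, Mitran and Tarokh \cite{DMT}, it knows the licensed message in advance. It can then relay that message and precode against the interference that the message causes.

The multiple antenna version, the MIMO cognitive channel (MCC), was studied by Sridharan and Vishwanath \cite{SV}. They gave an achievable region $\Rin$ based on dirty paper coding \cite{Costa}. They proved that it maximizes $\mu R_p+R_c$ for $\mu\geq1$, provided that an associated broadcast channel has an optimal input that sends the cognitive message from the cognitive antennas only. Rini and Goldsmith \cite{RG} later determined the capacity region of the MCC to within an additive gap.

More is known for single antennas. Let $b$ be the gain from the cognitive transmitter to the licensed receiver, and let $a$ be the other cross gain. The capacity region is known for $b\leq1$ \cite{WVA,JV}. For $b>1$ it is known under power dependent conditions: very strong interference \cite{MYK}, the ``primary decodes cognitive'' regime \cite{RTDG}, and a further regime reached by rate splitting \cite{RKG}. In general it is known to within one bit \cite{RTDG}. The Z-channel $a=0$ was studied in \cite{JMGSC,VV,RTDZ}, and the range
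\begin{equation}\label{eq:open}
\sqrt{1+P_p/(1+P_c)}<b<\sqrt{1+P_p(1+P_c)}+\sqrt{P_pP_c}
\end{equation}
is listed as open in \cite{RTDZ}. The degraded channel $ab=1$, $b>1$ is left open in \cite{RTDG}. The largest known inner bound is that of Rini, Tuninetti and Devroye \cite{RTD}.

Our coding schemes are special cases of that inner bound. The new capacity results come from the converse, which relates to earlier work as follows.
\begin{enumerate}
\item The broadcast bounds of \cite{SV,JMGSC,RTDG} let the transmitters cooperate. This discards the independence of the licensed codeword and the cognitive message. We apply that independence at a virtual receiver, whose noise level is chosen to match the precoder. Auxiliary receivers were used in other converses by Gohari and Nair \cite{GN}.
\item We compare a code with a Gaussian input at many receivers at once, using a single covariance matrix. The comparison combines the single crossing property of the minimum mean square error (MMSE) \cite{GWSV,BPPS} with channel enhancement \cite{WSS}, in the form used for the wiretap channel in \cite{BLPS}.
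\end{enumerate}

\subsection{Main Contributions}
1. We prove that $\Rin$ maximizes $\mu R_p+R_c$ for every MCC and every $\mu\geq1$. The range $\mu\geq1$ cannot be enlarged.

2. We find the capacity region of every MCC made of parallel subchannels with $b\geq1$ and $0\leq ab\leq1$. For one subchannel, this covers (\ref{eq:open}) and the degraded channel.

3. We find the largest licensed rate compatible with the maximum cognitive rate, for every scalar channel with $b\geq1$.

4. We show that Gaussian signalling in the inner bound of \cite{RTD} does not always achieve capacity. For $a,b\geq0$, it does so at all powers if and only if $b\leq1$ or $ab\leq1$.

\subsection{Organization}
Section \ref{sec:model} fixes the model and Section \ref{sec:main} states the results. Section \ref{sec:ach} treats achievability and Section \ref{sec:outer} proves the outer bound. The two are matched in Section \ref{sec:opt}. Section \ref{sec:sub} shows where Gaussian signalling fails. Section \ref{sec:num} gives examples and Section \ref{sec:concl} concludes.

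\section{System Model and Notation}\label{sec:model}
We write $|A|$ for the determinant, $A^\dagger$ for the conjugate transpose and $\preceq$ for the positive semidefinite order. Logarithms are natural, and Gaussian variables are circularly symmetric.

The messages $m_p$ and $m_c$ are independent and uniform, with rates $R_p$ and $R_c$. The licensed codeword $X_p^n$ is a function of $m_p$, and the cognitive codeword $X_c^n$ is a function of $(m_p,m_c)$. Their average powers are at most $P_p>0$ and $P_c>0$. At each time,
\begin{equation}
Y_p=H_{p,p}X_p+H_{c,p}X_c+Z_p,\qquad Y_c=H_{p,c}X_p+H_{c,c}X_c+Z_c .
\end{equation}
The matrices are fixed and known to all terminals, and each noise is i.i.d. $\CN(0,I)$. The capacity region $\CM$ is the closure of the set of rate pairs at which each receiver can decode its own message with vanishing error probability.

Let $X$ be the vector obtained by stacking $X_p$ on $X_c$, and put
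\[
\Gamma_p=[H_{p,p}\ H_{c,p}]^\dagger[H_{p,p}\ H_{c,p}],\qquad
\Gamma_c=[H_{p,c}\ H_{c,c}]^\dagger[H_{p,c}\ H_{c,c}].
\]
Let $\mathcal K$ be the set of covariance matrices of $X$ that meet both power constraints. For $K\succeq0$, let $K^0$ be the largest matrix of the form $\diag(0,\Sigma)$ with $0\preceq K^0\preceq K$, where $\Sigma$ occupies the cognitive coordinates. Thus $\Sigma$ is a Schur complement, and $K^0=\Cov(X|X_p)$ for Gaussian $X$.

For $\Gamma,K\succeq0$ define
\[
C(\Gamma,K)=\log|I+\Gamma K|,\qquad \Psi(\Gamma,K)=K(I+\Gamma K)^{-1}.
\]
The matrix $\Psi(\Gamma,K)$ is the linear MMSE matrix. It is the least of the matrices $(I-A\Gamma^{1/2})K(I-A\Gamma^{1/2})^\dagger+AA^\dagger$ as $A$ varies, so it is nondecreasing in $K$. We have
\begin{equation}\label{eq:id}
C(\Gamma',K)-C(\Gamma,K)=\log|I+(\Gamma'-\Gamma)\Psi(\Gamma,K)|.
\end{equation}
In particular, this difference is nondecreasing in $K$ when $\Gamma'\succeq\Gamma$.

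A scalar channel with nonzero direct gains can be put in the standard form \cite{RTDG}
\begin{equation}\label{eq:scalar}
Y_p=X_p+bX_c+Z_p,\qquad Y_c=aX_p+X_c+Z_c,\qquad a\in\mathbb C,\ b\geq0 .
\end{equation}
A \emph{parallel} MCC consists of finitely many subchannels (\ref{eq:scalar}), with gains $(a_l,b_l)$, that share the two power constraints.

\section{Main Results}\label{sec:main}
Let $\Rin$ be the closed convex hull of the nonnegative pairs satisfying
\begin{equation}
R_p\leq C(\Gamma_p,K)-C(\Gamma_p,B),\qquad R_c\leq C(\Gamma_c,B)
\end{equation}
for some $K\in\mathcal K$ and $0\preceq B\preceq K^0$. This is the region of \cite{SV}, with $B=\diag(0,\Sigma_{c,c})$ and $K-B=\Sigma_{p,net}$ in the notation used there. By \cite[Theorem 3.1]{SV}, $\Rin\subseteq\CM$.

In strong interference we use a second achievable region. For auxiliary variables $(W,V)$ jointly distributed with $X$, put
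\begin{equation}\label{eq:rs}
r=I(V;Y_c|W)-I(V;X_p|W),\qquad s=I(W,V;Y_c)+I(X;Y_p|W,V).
\end{equation}
\begin{thm}[a consequence of \cite{RTD}]\label{thm:ach}
Suppose $H_{c,c}^\dagger H_{c,c}\preceq H_{c,p}^\dagger H_{c,p}$. Let $X$ meet the power constraints, and let $X_c$ be a function of $(W,V,X_p)$. Then $\CM$ contains all nonnegative pairs with
\begin{equation}\label{eq:ach}
R_c\leq r,\qquad R_p+R_c\leq\min\{s,\ I(X;Y_p),\ I(W;Y_c)+I(X;Y_p|W)\}.
\end{equation}
\end{thm}
The derivation is in Section \ref{sec:ach}. We next state the outer bound, which holds for every MCC.

\begin{thm}\label{thm:outer}
If $(R_p,R_c)\in\CM$, there is a $K\in\mathcal K$ with the following two properties.

(i) For some $0\preceq B\preceq K^0$,
\begin{align}
R_p&\leq C(\Gamma_p,K)-C(\Gamma_p,B),\label{eq:o1}\\
R_p+R_c&\leq C(\Gamma_p,K)-C(\Gamma_p,B)+C(\Gamma_c,B).\label{eq:o2}
\end{align}

(ii) For every $\Gamma_1\succeq\Gamma_c$ there is a matrix $0\preceq K'\preceq K$ such that, for all $0\preceq\Gamma_0\preceq\Gamma_1$,
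\begin{align}
R_p+R_c&\leq C(\Gamma_1,K)-C(\Gamma_1,K')+C(\Gamma_p,K'),\label{eq:o3}\\
R_c&\leq C(\Gamma_0,K^0)+\big[C(\Gamma_1,K)-C(\Gamma_0,K)\big]-\big[C(\Gamma_1,K')-C(\Gamma_0,K')\big].\label{eq:o4}
\end{align}
\end{thm}
The proof is in Section \ref{sec:outer}. Part (i) is a Gaussian evaluation of the bound in \cite[Theorem 3.2]{WVA}, and is closely related to the extremal inequality of \cite{LV}. The main new ingredient is the family (\ref{eq:o4}), in which $\Gamma_0$ describes the virtual receiver.

\begin{thm}\label{thm:mu}
For every MCC and every $\mu\geq1$,
\begin{equation}\label{eq:mu}
\max_{\CM}\ (\mu R_p+R_c)=\max_{\Rin}\ (\mu R_p+R_c).
\end{equation}
If $H_{c,p}^\dagger H_{c,p}\preceq H_{c,c}^\dagger H_{c,c}$, then $\CM=\Rin$. For each $\mu\in(0,1)$ there is a channel for which (\ref{eq:mu}) fails.
\end{thm}
Equality (\ref{eq:mu}) is the optimality statement of \cite[Theorem 3.4]{SV} without its hypothesis. The case $\mu=1$ gives the sum capacity.

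We now turn to the rest of the boundary. Consider a subchannel (\ref{eq:scalar}) with real $a$, licensed power $P$ and cognitive power $Q$. For $u\in[-\sqrt Q,\sqrt Q]$ and $\tau\in[0,1]$, put
\[
Q_0=Q-u^2,\qquad g=u+a\sqrt P,\qquad d=(1-ab)\sqrt P,\qquad h=\frac{g}{1+\tau Q_0},
\]
and define
\begin{equation}\label{eq:rates}
\begin{aligned}
r_c&=\log\frac{1+Q_0+g^2}{1+(1+\tau^2Q_0)h^2},\\
r_p&=\log\big(1+\tau^2Q_0h^2+(bh+d)^2\big),\\
r_s&=\log\big(1+b^2Q_0+(bg+d)^2\big).
\end{aligned}
\end{equation}
\begin{thm}\label{thm:region}
Consider a parallel MCC with real gains satisfying $b_l\geq1$ and $0\leq a_lb_l\leq1$ for all $l$. Then $\CM$ is the set of nonnegative pairs satisfying
\begin{equation}\label{eq:region}
R_c\leq\sum_l r_{c,l},\qquad R_p+R_c\leq\min\Big\{\sum_l(r_{c,l}+r_{p,l}),\ \sum_l r_{s,l}\Big\}
\end{equation}
for some parameters $(P_l,Q_l,u_l,\tau_l)$ with $\sum_lP_l\leq P_p$ and $\sum_lQ_l\leq P_c$.
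\end{thm}
The scheme behind (\ref{eq:rates}) is dirty paper coding designed for noise variance $1/\tau$, although the true variance is $1$. It is superposition coding at $\tau=0$ and Costa's scheme at $\tau=1$.

The next result places no restriction on $a$.
\begin{thm}\label{thm:corner}
Consider (\ref{eq:scalar}) with $b\geq1$ and $a\in\mathbb C$. Let
\[
\theta=\frac{aP_c}{1+P_c},\qquad \gamma_c=\frac{|a|^2}{1+P_c},\qquad \gamma_p=\frac{|\theta|^2}{P_c}+|1-b\theta|^2 .
\]
The largest $R_p$ for which $(R_p,\log(1+P_c))\in\CM$ is
\[
\min\Big\{\log\frac{1+P_p+b^2P_c}{1+P_c},\ \log\big(1+P_p\max\{\gamma_c,\gamma_p\}\big)\Big\}.
\]
\end{thm}
Theorems \ref{thm:mu}--\ref{thm:corner} are proved in Section \ref{sec:opt}.

All of these results are achieved with Gaussian variables, and it is natural to ask whether such variables always suffice. Let $\mathcal R_G$ be the closure of the inner bound of \cite{RTD}, restated in \cite[Corollary IV.1]{RTDG}, evaluated with jointly Gaussian inputs and auxiliaries. The auxiliaries may have any dimension. We allow time sharing with power control. As in Theorem \ref{thm:ach}, we also allow common cognitive rate to be given to the licensed message.

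\begin{thm}\label{thm:sub}
Consider (\ref{eq:scalar}) with $b>1$ and real $a$ such that $a>1/b$ or $a<-1$. There are powers $P_p,P_c>0$ for which $\mathcal R_G\subsetneq\CM$.
\end{thm}
The proof is in Section \ref{sec:sub}. Together with Theorems \ref{thm:mu} and \ref{thm:region}, it shows that for $a,b\geq0$,
\[
\mathcal R_G=\CM\ \text{ for all powers}\quad\Longleftrightarrow\quad b\leq1\ \text{ or }\ ab\leq1 .
\]

\section{Achievable Region}\label{sec:ach}
\begin{pf}[ of Theorem \ref{thm:ach}]
In \cite[Corollary IV.1]{RTDG}, take $U_{2c}=W$ and $U_{1c}=V$, and let $U_{1pb}$ and $U_{2pb}$ be constant. Write $R'=I(V;X_p|W)$. That result then states that $(R_p,R_c)=(R_0+R_1,R_2)$ is achievable if $R_0,R_1,R_2\geq0$ and
\begin{align*}
R_2+R'&\leq I(V;Y_c|W), & R_0+R_2+R'&\leq I(W,V;Y_c),\\
R_2&\leq I(V;Y_p|W,X_p), & R_1&\leq I(X;Y_p|W,V)+R',\\
R_1+R_2&\leq I(X;Y_p|W), & R_0+R_1+R_2&\leq I(X;Y_p).
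\end{align*}
Both receivers decode the message of rate $R_2$.

We may assume $r\geq0$, and we take $R_2=r$. Given $X_p$, the output $Y_c$ is a degraded version of $Y_p$. Hence
\[
r\leq I(V;Y_c|W,X_p)\leq I(V;Y_p|W,X_p)\leq I(X;Y_p|W).
\]
The remaining constraints are $R_0\leq I(W;Y_c)$, $R_0+R_1+r\leq I(X;Y_p)$ and
\[
R_1+r\leq\min\{I(X;Y_p|W),\ I(V;Y_c|W)+I(X;Y_p|W,V)\}.
\]
They allow the sum rate in (\ref{eq:ach}). Any part of $R_2$ can carry licensed data instead, because the cognitive transmitter knows $m_p$ and the licensed receiver decodes this message.
\end{pf}

\begin{lem}\label{lem:ach}
If $b_l\geq1$ for all $l$, the region (\ref{eq:region}) is achievable.
\end{lem}
\begin{pf}
By continuity, assume that every $P_l$ is positive. Let $W$ be constant, and use independent variables on different subchannels. On one subchannel, take independent $S\sim\CN(0,1)$ and $X_0\sim\CN(0,Q_0)$, and put
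\begin{equation}\label{eq:scheme}
X_p=\sqrt P\,S,\qquad X_c=uS+X_0,\qquad V=X_0+\tau Q_0hS .
\end{equation}
The signal at the cognitive receiver is $T=gS+X_0=V+hS$. The signal at the licensed receiver is $bT+dS=bV+(bh+d)S$. Define
\begin{equation}\label{eq:st}
\sigma_\tau=\sqrt{\Var(S|V)}=(1+\tau^2Q_0h^2)^{-1/2},\qquad t_\tau=h\sigma_\tau,\qquad c=Q_0+g^2 .
\end{equation}
Then $I(X;Y_p)=r_s$, and
\begin{equation}\label{eq:rsG}
r=\log\frac{(1+c)\sigma_\tau^2}{1+t_\tau^2}=r_c,\qquad
s=\log\frac{(1+c)\big(1+(bt_\tau+d\sigma_\tau)^2\big)}{1+t_\tau^2}=r_c+r_p .
\end{equation}
These quantities add over subchannels, and Theorem \ref{thm:ach} applies.
\end{pf}

\section{Outer Bound on the Capacity Region}\label{sec:outer}
For $\Gamma\succeq0$, let $Y_\Gamma(i)=\Gamma^{1/2}X(i)+Z(i)$, with independent $\CN(0,I)$ noise. By sufficiency, an observation $HX+Z$ is equivalent to $Y_{H^\dagger H}$. Likewise, $Y_\Gamma$ and $Y_D$ with independent noises are together equivalent to $Y_{\Gamma+D}$.

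Let $(M,X^n)$ be independent of the noise, with $\E\|X^n\|^2<\infty$. Define
\[
J(\Gamma)=\frac1nI(X^n;Y_\Gamma^n|M),\qquad \Phi(\Gamma)=\frac1n\sum_{i=1}^n\E\,\Cov\big(X(i)\,\big|\,Y_\Gamma^n,M\big),
\]
and suppose $\Phi(0)\preceq K$. We need two lemmas before proving Theorem \ref{thm:outer}. The first is a form of the single crossing property \cite{GWSV,BPPS}.

\begin{lem}\label{lem:mmse}
For $\Gamma,D\succeq0$,
\begin{gather}
\Phi(\Gamma+D)\preceq\Psi(D,\Phi(\Gamma)),\label{eq:m1}\\
-\log|I-D\Phi(\Gamma+D)|\leq J(\Gamma+D)-J(\Gamma)\leq\log|I+D\Phi(\Gamma)|.\label{eq:m2}
\end{gather}
In particular, $\Phi(\Gamma)\preceq\Psi(\Gamma,K)$ and
\begin{equation}\label{eq:m3}
J(\Gamma+D)-J(\Gamma)\leq C(\Gamma+D,K)-C(\Gamma,K).
\end{equation}
\end{lem}
\begin{pf}
Let $\hat X(i)=\E[X(i)|Y_\Gamma^n,M]$ and $\tilde Y(i)=Y_D(i)-D^{1/2}\hat X(i)$. The estimates $\hat X(i)+A\tilde Y(i)$ have average error covariance
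\[
(I-AD^{1/2})\Phi(\Gamma)(I-AD^{1/2})^\dagger+AA^\dagger .
\]
Optimizing $A$ gives (\ref{eq:m1}). Also,
\[
n[J(\Gamma+D)-J(\Gamma)]=I(X^n;Y_D^n|Y_\Gamma^n,M)\leq\sum_i\big[h(\tilde Y(i))-h(Z(i))\big].
\]
The Gaussian entropy bound and the concavity of $\log|\cdot|$ give the upper bound in (\ref{eq:m2}).

For the lower bound, put $F(\vartheta)=D^{1/2}\Phi(\Gamma+\vartheta D)D^{1/2}$, with ordered eigenvalues $\lambda_j(\vartheta)$. The I-MMSE identity \cite{GSV} states that, for a complex vector $T$ of finite power, the derivative of $I(T;\sqrt\vartheta\,T+Z)$ in $\vartheta$ is the MMSE of $T$. Applied conditionally on $(Y_\Gamma^n,M)$, it gives
\[
J(\Gamma+D)-J(\Gamma)=\int_0^1\Tr F(\vartheta)\,d\vartheta .
\]
By (\ref{eq:m1}), $F(1)\preceq F(\vartheta)(I+(1-\vartheta)F(\vartheta))^{-1}$. Hence $\lambda_j(1)\leq\lambda_j(\vartheta)/(1+(1-\vartheta)\lambda_j(\vartheta))$. Taking $\vartheta=0$ shows that $\lambda_j(1)<1$, and rearranging gives
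\[
\lambda_j(\vartheta)\geq\frac{\lambda_j(1)}{1-(1-\vartheta)\lambda_j(1)} .
\]
The right side integrates to $-\log(1-\lambda_j(1))$. Summing over $j$ proves the lower bound. The last two claims follow from (\ref{eq:m1}), (\ref{eq:m2}) and (\ref{eq:id}).
\end{pf}

\begin{lem}\label{lem:key}
For any $\Gamma_1,\Gamma_2\succeq0$ there is a matrix $0\preceq K'\preceq K$ such that
\begin{equation}\label{eq:key}
J(\Gamma)-J(\Gamma_1)\leq C(\Gamma,K')-C(\Gamma_1,K')
\end{equation}
holds for $\Gamma=\Gamma_2$ and for every $0\preceq\Gamma\preceq\Gamma_1$.
\end{lem}
\begin{pf}
First suppose $\Phi(\Gamma_1)\succ0$. Then $K\succ0$ and $\Phi(\Gamma_1)^{-1}\succeq K^{-1}+\Gamma_1$. So $L=(\Phi(\Gamma_1)^{-1}-\Gamma_1)^{-1}$ satisfies $0\prec L\preceq K$ and $\Phi(\Gamma_1)=\Psi(\Gamma_1,L)$. By (\ref{eq:id}) and the two sides of (\ref{eq:m2}),
\begin{equation}\label{eq:L}
J(\Gamma)-J(\Gamma_1)\leq C(\Gamma,L)-C(\Gamma_1,L)\quad\text{if }\Gamma\succeq\Gamma_1\text{ or }0\preceq\Gamma\preceq\Gamma_1 .
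\end{equation}

Choose a basis $(v_j)$ in which the Hermitian forms $L^{-1}+\Gamma_1$ and $L^{-1}+\Gamma_2$ have matrices $I$ and $\diag(\lambda_j)$. Define $\Gamma_3$ by requiring that $L^{-1}+\Gamma_3$ have matrix $\diag(\max\{1,\lambda_j\})$. Then $\Gamma_3\succeq\Gamma_1$ and $\Gamma_3\succeq\Gamma_2$, so (\ref{eq:L}) gives
\[
J(\Gamma_2)-J(\Gamma_1)\leq J(\Gamma_3)-J(\Gamma_1)\leq\sum_{j:\lambda_j>1}\log\lambda_j .
\]
Let $A$ have as its columns the $v_j$ with $\lambda_j>1$. Put $K'=A(A^\dagger L^{-1}A)^{-1}A^\dagger$, or $K'=0$ if there are no such columns. The matrix $L^{-1/2}K'L^{-1/2}$ is an orthogonal projection, so $K'\preceq L$. Moreover,
\[
|I+\Gamma K'|=|A^\dagger(L^{-1}+\Gamma)A|\,/\,|A^\dagger L^{-1}A| .
\]
Hence $C(\Gamma_2,K')-C(\Gamma_1,K')=\sum_{\lambda_j>1}\log\lambda_j$, which proves (\ref{eq:key}) for $\Gamma_2$. For $\Gamma\preceq\Gamma_1$, the right side of (\ref{eq:L}) is nonincreasing in $L$, so $L$ may be replaced by $K'$.

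In general, add independent $\CN(0,\delta I)$ vectors to the $X(i)$. This replaces $K$ by $K+\delta I$ and ensures $\Phi(\Gamma_1)\succeq\Psi(\Gamma_1,\delta I)\succ0$. It increases $J(\Gamma)$ by an amount between $0$ and $\log|I+\delta\Gamma|$. Let $\delta\to0$ and take a limit point of the resulting matrices $K'$.
\end{pf}

\begin{pf}[ of Theorem \ref{thm:outer}]
Take a sequence of codes with rates tending to $(R_p,R_c)$ and vanishing error probability. Write $J$, $J_p$ and $J_c$ for the function above when $M$ is constant, $m_p$ and $m_c$, respectively. Put
\[
K_n=\frac1n\sum_i\Cov(X(i))\in\mathcal K,\qquad B_n=\frac1n\sum_i\E\,\Cov(X(i)|m_p)\preceq K_n .
\]
The lemmas apply to $J$ and $J_c$ with the matrix $K_n$, and to $J_p$ with $B_n$. Since $X_p^n$ is a function of $m_p$, the matrix $B_n$ vanishes outside the cognitive block. Pass to a subsequence along which $K_n\to K$ and $B_n$ converges. The limit of $B_n$ is then at most $K^0$.

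Independence of the messages gives, for every $\Gamma\succeq0$,
\begin{equation}\label{eq:indep}
\begin{aligned}
\tfrac1nI(m_c;Y_\Gamma^n)&=J(\Gamma)-J_c(\Gamma)\leq J_p(\Gamma),\\
\tfrac1nI(m_p;Y_\Gamma^n)&=J(\Gamma)-J_p(\Gamma)\leq J_c(\Gamma).
\end{aligned}
\end{equation}
We combine these with Fano's inequality and omit terms that vanish as $n\to\infty$.

For (i), we have $R_p\leq J(\Gamma_p)-J_p(\Gamma_p)$ and $R_c\leq J_p(\Gamma_c)$. By (\ref{eq:m3}), $J(\Gamma_p)\leq C(\Gamma_p,K_n)$. Apply Lemma \ref{lem:key} to $J_p$ with the pair $(\Gamma_p,\Gamma_c)$, and use (\ref{eq:key}) at $\Gamma=0$ and $\Gamma=\Gamma_c$. This gives $0\preceq B\preceq B_n$ with
\[
J_p(\Gamma_p)\geq C(\Gamma_p,B),\qquad J_p(\Gamma_c)-J_p(\Gamma_p)\leq C(\Gamma_c,B)-C(\Gamma_p,B).
\]
A limit point of these matrices $B$ satisfies (\ref{eq:o1}) and (\ref{eq:o2}).

For (ii), the message $m_c$ can be decoded from $Y_{\Gamma_1}^n$, so $R_c\leq J(\Gamma_1)-J_c(\Gamma_1)$. Also $R_p\leq J_c(\Gamma_p)$. Adding these gives the first line below, and using (\ref{eq:indep}) at $\Gamma_0$ gives the second:
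\begin{align*}
R_p+R_c&\leq J(\Gamma_1)+[J_c(\Gamma_p)-J_c(\Gamma_1)],\\
R_c&\leq J_p(\Gamma_0)+[J(\Gamma_1)-J(\Gamma_0)]+[J_c(\Gamma_0)-J_c(\Gamma_1)].
\end{align*}
Bound the terms in $J$ and $J_p$ by (\ref{eq:m3}). Bound both differences of $J_c$ by Lemma \ref{lem:key} with $\Gamma_2=\Gamma_p$. The resulting $K'\preceq K_n$ does not depend on $\Gamma_0$. A limit point of these matrices satisfies (\ref{eq:o3}) and (\ref{eq:o4}).
\end{pf}

For a parallel MCC, call a matrix \emph{block diagonal} if it has no entries linking different subchannels.
\begin{lem}\label{lem:par}
For a parallel MCC, restrict $\Gamma_0$ and $\Gamma_1$ in Theorem \ref{thm:outer} to be block diagonal. Then $K$ and $K'$ can be taken block diagonal.
\end{lem}
\begin{pf}
Let $\Omega$ multiply both inputs of each subchannel by a uniform random sign. The signs are independent across subchannels, independent of the messages, and constant in time. In the preceding proof, replace $X(i)$ by $\Omega X(i)$ and $M$ by $(M,\Omega)$. For block diagonal $\Gamma$, this leaves $J(\Gamma)$ unchanged and replaces $\Phi(\Gamma)$ by its block diagonal part. The same is true after the Gaussian perturbation in Lemma \ref{lem:key}. Hence $K_n$ and $L$ are block diagonal, and the basis $(v_j)$ can be chosen block by block.
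\end{pf}

\section{Optimality of the Achievable Region}\label{sec:opt}
\begin{pf}[ of Theorem \ref{thm:mu}]
Multiply (\ref{eq:o1}) by $\mu-1$ and add (\ref{eq:o2}). This gives
\[
\mu R_p+R_c\leq\mu\,[C(\Gamma_p,K)-C(\Gamma_p,B)]+C(\Gamma_c,B).
\]
The right side is attained in $\Rin$, which proves (\ref{eq:mu}).

Suppose $H_{c,p}^\dagger H_{c,p}\preceq H_{c,c}^\dagger H_{c,c}$. By (\ref{eq:id}) applied on the cognitive block, the right side of (\ref{eq:o2}) is largest at $B=K^0$. Taking $\Gamma_0=\Gamma_1=\Gamma_c$ in (\ref{eq:o4}) gives $R_c\leq C(\Gamma_c,K^0)$. The point of $\Rin$ with $B=K^0$ meets both bounds, so (\ref{eq:mu}) also holds for $0\leq\mu<1$. Since $\Rin$ is compact, convex and closed under lowering rates, $\CM=\Rin$.

Now fix $\mu\in(0,1)$. Take single antennas with $H_{p,p}=H_{p,c}=0$, $H_{c,c}=1$ and $H_{c,p}=b$, where $\mu b^2>1$. For large $P_c$, the function $w(x)=\log(1+x)-\mu\log(1+b^2x)$ first strictly decreases and then strictly increases on $[0,P_c]$. The maximum over $\Rin$ is therefore
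\[
\mu\log(1+b^2P_c)+\max_xw(x)=\max\{\mu\log(1+b^2P_c),\ \log(1+P_c)\}.
\]
This channel is a degraded broadcast channel. Superposition coding with power $x$ for $m_p$ achieves $\mu R_p+R_c=\log(1+P_c)-w(x)$. That function takes the two values above at the endpoints, and is strictly larger than both at the minimizer of $w$.
\end{pf}

For Theorem \ref{thm:region} we use $\Gamma_1=\Gamma_c$, and $\Gamma_0=\tau\Gamma_c$ on each subchannel. The next lemma chooses $\tau$ so that the same value serves the virtual receiver and the precoder.

\begin{lem}\label{lem:match}
Consider (\ref{eq:scalar}) with $b\geq1$ and $0\leq ab\leq1$. Let $0\preceq K'\preceq K$, where $K$ has diagonal $(P,Q)$, and let $\Gamma_1=\Gamma_c$. There are $u\in[-\sqrt Q,\sqrt Q]$ and $\tau,\tau'\in[0,1]$ such that the rates (\ref{eq:rates}) at $(u,\tau')$ have the following properties:
\begin{enumerate}
\item the right side of (\ref{eq:o4}) with $\Gamma_0=\tau\Gamma_c$ is at most $r_c$;
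\item the right side of (\ref{eq:o3}) is at most $r_c+r_p$;
\item $C(\Gamma_p,K)\leq r_s$.
\end{enumerate}
\end{lem}
\begin{pf}
We first find a scheme with $\tau'=\tau$ and cognitive power at most $Q$. We raise the power to $Q$ at the end.

Write $X_p=\sqrt P\,S$ and $T=X_c+aX_p$, so that $S$ has variance $1$ under $K$. If $P=0$, adjoin an uncorrelated $S$ with variance $1$ under $K$ and $0$ under $K'$. The two received signals are $T$ and $bT+dS$, where $d\geq0$. Under $K$, put
\[
c=\Var(T),\qquad g=|\Cov(T,S)|,\qquad Q_0=c-g^2,\qquad u=g-a\sqrt P .
\]
Then $K^0=\diag(0,Q_0)$. Since $a\geq0$ and $d\geq0$, the scheme (\ref{eq:scheme}) with these values satisfies
\begin{equation}\label{eq:pow}
Q_0+u^2=c-2a\sqrt P\,g+a^2P\leq Q,\qquad r_s=\log(1+b^2c+2bdg+d^2)\geq C(\Gamma_p,K).
\end{equation}

Let $t\leq\sqrt c$ and $\sigma\leq1$ be the standard deviations of $T$ and $S$ under $K'$. The right side of (\ref{eq:o4}) is
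\[
f(\tau,t)=\log\frac{(1+\tau Q_0)(1+c)(1+\tau t^2)}{(1+\tau c)(1+t^2)} .
\]
The right side of (\ref{eq:o3}) is at most $\log(1+c)+\log A(t,\sigma)$, where
\begin{equation}\label{eq:A}
A(t,\sigma)=\frac{1+(bt+d\sigma)^2}{1+t^2}=1+\frac{(b^2-1)t^2+2bd\,t\sigma+d^2\sigma^2}{1+t^2}.
\end{equation}
From (\ref{eq:st}),
\begin{equation}\label{eq:costa}
\frac{1+\tau t_\tau^2}{\sigma_\tau^2}=1+\tau gh=\frac{1+\tau c}{1+\tau Q_0}.
\end{equation}
Therefore (\ref{eq:rsG}) reads
\[
r_c=f(\tau,t_\tau),\qquad r_c+r_p=\log(1+c)+\log A(t_\tau,\sigma_\tau).
\]

We also need a bound on $\sigma$. Let $\nu=\tau h/(1+\tau gh)$, so that $\nu\geq0$ and $\nu h\leq1$. In the scheme (\ref{eq:scheme}), the variable $S-\nu T=(1-\nu h)S-\nu V$ is uncorrelated with $V$. Its standard deviation is thus $(1-\nu h)\sigma_\tau$. This is also the standard deviation of $S-\nu\chi T$ under $K$, for a suitable $\chi$ with $|\chi|=1$. The triangle inequality under $K'\preceq K$ now gives
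\begin{equation}\label{eq:sigma}
\sigma\leq\nu t+(1-\nu h)\sigma_\tau=\sigma_\tau+\nu(t-t_\tau).
\end{equation}
The function $t_\tau$ is continuous, and $t_1\leq t_0=g$. There are three cases.

\emph{Case 1: $t_1\leq t\leq g$.} Choose $\tau$ with $t_\tau=t$. Then $f(\tau,t)=r_c$. By (\ref{eq:sigma}), $\sigma\leq\sigma_\tau$, so $A(t,\sigma)\leq A(t_\tau,\sigma_\tau)$.

\emph{Case 2: $t<t_1$.} Choose $\tau=1$. Then $f(1,t)=\log(1+Q_0)=r_c$. By (\ref{eq:costa}), $\nu=\sigma_1t_1/(1+t_1^2)$. So (\ref{eq:sigma}) and the Cauchy--Schwarz inequality give
\[
\sigma\leq\sigma_1\frac{1+tt_1}{1+t_1^2}\leq\sigma_1\sqrt{\frac{1+t^2}{1+t_1^2}} .
\]
Both $t/\sqrt{1+t^2}$ and $\sigma/\sqrt{1+t^2}$ are therefore at most their values at $(t_1,\sigma_1)$. The coefficients in (\ref{eq:A}) are nonnegative, so $A(t,\sigma)\leq A(t_1,\sigma_1)$.

\emph{Case 3: $t>g$.} Choose $\tau=0$, and note that $f(0,t)$ does not depend on $Q_0$. In the scheme, raise $g$ to $t$ with $c$ fixed, so that $Q_0=c-t^2$ and $u=t-a\sqrt P$. Both inequalities in (\ref{eq:pow}) persist. Now $t_0=t$ and $\sigma_0=1\geq\sigma$, and we conclude as in Case 1.

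Finally, raise $Q_0$ to $Q-u^2$, and lower the precoder's parameter from $\tau$ to $\tau'$ so that its product with $Q_0$ is unchanged. Then $h$ is unchanged and the term $\tau^2Q_0$ does not increase. By (\ref{eq:rates}), $r_c$ and $r_s$ do not decrease. Neither does $r_c+r_p$, because $bh+d\geq h\geq0$.
\end{pf}

\begin{pf}[ of Theorem \ref{thm:region}]
Achievability is Lemma \ref{lem:ach}. For the converse, take block diagonal $K$ and $K'$ from Lemma \ref{lem:par} with $\Gamma_1=\Gamma_c$. Since every $b_l\geq1$, we have $C(\Gamma_c,B)\leq C(\Gamma_p,B)$, and (\ref{eq:o2}) gives
\begin{equation}\label{eq:si}
R_p+R_c\leq C(\Gamma_p,K).
\end{equation}
Apply Lemma \ref{lem:match} to each block, and let the $l$th block of $\Gamma_0$ be $\tau_l$ times that of $\Gamma_c$. The right sides of (\ref{eq:o3}), (\ref{eq:o4}) and (\ref{eq:si}) are sums over the blocks, so (\ref{eq:region}) follows.
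\end{pf}

\begin{pf}[ of Theorem \ref{thm:corner}]
Take independent Gaussian inputs of full power, and let $U=X_c+\theta X_p$. Apply Theorem \ref{thm:ach} once with $(W,V)=(X_p,X_c)$, and once with $W$ constant and $V=U$. Both choices have $r=\log(1+P_c)$, and their values of $s$ are
\begin{equation}\label{eq:two}
r+\log(1+\gamma_cP_p)\qquad\text{and}\qquad r+\log(1+\gamma_pP_p).
\end{equation}
The third term of the minimum in (\ref{eq:ach}) is at least $s$ for the first choice, and equals $I(X;Y_p)$ for the second. This proves achievability.

For the converse, let $R_c=\log(1+P_c)$. All bounds in Theorem \ref{thm:outer} are nondecreasing in $K$, so we may assume that $K$ has diagonal $(P_p,P_c)$. The bound $R_c\leq C(\Gamma_c,K^0)$ then forces $K=\diag(P_p,P_c)$. Now (\ref{eq:si}) gives the first term of the claimed minimum.

For $\delta>0$, take $\Gamma_1=\Gamma_c+\diag(\delta,0)\succ0$. Let $v$ be the vector with $v^\dagger X=U$, and put $\Gamma_0=\Gamma_1-\epsilon vv^\dagger$ for small $\epsilon\geq0$. Inequality (\ref{eq:o4}) is an equality at $\epsilon=0$, so the derivative of its right side there is nonnegative:
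\[
v^\dagger\Psi(\Gamma_1,K')v\leq v^\dagger\Psi(\Gamma_1,K)v-v^\dagger\Psi(\Gamma_1,K^0)v .
\]
The last term equals $P_c/(1+P_c)$. The term before it is at most
\[
\Var\Big(U-\frac{P_c}{1+P_c}Y_c\Big)=\Var\Big(\frac{X_c-P_cZ_c}{1+P_c}\Big)=\frac{P_c}{1+P_c}.
\]
Hence $K'v=0$. Letting $\delta\to0$, we obtain $0\preceq K'\preceq K$ with $K'v=0$ for which (\ref{eq:o3}) holds with $\Gamma_1=\Gamma_c$.

Such a matrix equals $\lambda\,\Cov(X|U)$ for some $\lambda\in[0,1]$, where $X\sim\CN(0,K)$. Since $\Cov(X|U)$ has rank one, the right side of (\ref{eq:o3}) is the logarithm of a ratio of affine functions of $\lambda$. It is therefore largest at $\lambda=0$ or $\lambda=1$, where it takes the values (\ref{eq:two}).
\end{pf}

\section{Suboptimality of Gaussian Signalling}\label{sec:sub}
We put prices on the two powers, chosen so that one best Gaussian strategy has both receivers decode both messages. We then improve on it by occasionally switching to dirty paper coding. The switching pattern is part of the licensed codeword and is not known in advance to the receivers. For a different use of non-Gaussian perturbations in interference channels, see \cite{AZ}.

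In this section $S=X_p$ and $T=X_c+aS$, and $\Var'$ denotes variance conditional on $(W,V)$. For a law $\pi$ of $(W,V,X)$, we have
\[
s=I(X;Y_c)+\Delta,\qquad \Delta=h(Y_p|W,V)-h(Y_c|W,V).
\]

\begin{lem}\label{lem:RG}
Every pair in $\mathcal R_G$ is a limit of pairs with $R_c\leq\bar r$ and $R_p+R_c\leq\bar s$. Here the bars denote a common average over jointly Gaussian laws that meet the power constraints on average.
\end{lem}
\begin{pf}
In \cite[Corollary IV.1]{RTDG}, put $W=U_{2c}$, $V=(U_{1c},U_{1pb})$ and $U=(X_p,U_{2pb})$. Its constraints (19b) and (19j) give $R_c\leq r$. Its constraints (19c), (19f) and (19i) give
\[
R_p+R_c\leq I(W,V;Y_c)+I(U;Y_p|W,U_{1c})-I(U;U_{1pb}|W,U_{1c}).
\]
The difference of the last two terms is at most $I(U;Y_p|W,V)\leq I(X;Y_p|W,V)$. Time sharing averages these bounds, and moving rate from $R_c$ to $R_p$ preserves them.
\end{pf}

\begin{lem}\label{lem:lmi}
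Let $\pi$ be jointly Gaussian and let $N=\exp(\max\{r,0\})$. For every real $k$,
\begin{equation}\label{eq:lmi}
\E|Y_c-kS|^2\geq N\big(1+\Var'(T-kS/N)\big).
\end{equation}
Conversely, let $N>1$, $t\geq0$, $\sigma\neq0$ and $k$ be real. Put $\kappa=k\sigma/(N\sqrt{1+t^2})$, and suppose $N\kappa^2<1$. Let $W$ be constant, let $V,\xi$ be independent $\CN(0,1)$, and put
\begin{equation}\label{eq:ext}
T=t\xi+\sqrt{q(1+t^2)}\,V,\qquad S=\sigma\xi+\kappa\sigma\sqrt q\,V,\qquad q=\frac{N-1}{1-N\kappa^2}.
\end{equation}
This law has $r=\log N$ and attains equality in (\ref{eq:lmi}).
\end{lem}
\begin{pf}
For $N=1$, (\ref{eq:lmi}) holds because conditioning reduces variance. Otherwise, let $n_Y=\Var'(Y_c)$, $n_S=\Var'(S)$ and $\rho=\exp I(V;S|W)$, which is finite. Then $\Var(S|W)=\rho n_S$ and $\Var(Y_c|W)=N\rho n_Y$. The covariance matrix of $(Y_c,S)$ given $W$ dominates that given $(W,V)$. Hence
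\begin{align*}
\Var(Y_c-kS|W)-\Var'(Y_c-kS)&\geq\Big(\sqrt{(N\rho-1)n_Y}-|k|\sqrt{(\rho-1)n_S}\Big)^2\\
&\geq(N-1)n_Y-k^2n_S(1-1/N).
\end{align*}
The second step bounds the cross term by $N(\rho-1)n_Y+k^2n_S(\rho-1/N)$, using the AM--GM inequality. Adding $\Var'(Y_c-kS)$ to the last expression gives $N\,\Var'(Y_c-kS/N)$, which proves (\ref{eq:lmi}).

For the law (\ref{eq:ext}), $r=\log[(1+q)/(1+\kappa^2q)]=\log N$, and
\[
\E|Y_c-kS|^2=1+(t-k\sigma)^2+(N-1)(1+t^2)(1-N\kappa^2)=N+N(t-k\sigma/N)^2 .
\]
\end{pf}

We now choose the prices. Under the hypotheses of Theorem \ref{thm:sub},
\[
N_*=\frac{a(b+1)}{ab-1}>1 .
\]
Put $y_*=1/(2N_*)$. Fix $\zeta\in(0,y_*/4)$ with $\zeta N_*<(b^2-1)(N_*-1)$. For small $\epsilon>0$, define
\begin{gather*}
k=a\Big(1+\frac{\epsilon}{1+\zeta}\Big),\qquad \beta=1-\frac\epsilon2(b+1)^2(1+y_*),\qquad m=b+\beta,\\
N_0=\frac{mk}{ab-1},\qquad N_1=(1+\zeta)N_0 .
\end{gather*}
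As $\epsilon\to0$, we have $N_0\to N_*$ and $\beta^2-1=-\epsilon m^2(1+y_*)+O(\epsilon^2)$. All implied constants depend only on $a$, $b$ and $\zeta$. Let
\[
\mathrm{cost}(\pi)=\frac{\epsilon\,\E|Y_c|^2}{N_1}+\frac{\E|Y_c-kS|^2}{N_0},\qquad \mathcal L(\pi)=r+\epsilon s-\mathrm{cost}(\pi),
\]
and let $\mathcal L_0=\log N_0-1+\epsilon(\log N_1-1)$. Since $\epsilon a/N_1+(a-k)/N_0=0$, the correlation between the inputs cancels from the cost. The cost is thus an increasing affine function of $\E|X_p|^2$ and $\E|X_c|^2$ alone.

\begin{lem}\label{lem:L}
For all sufficiently small $\epsilon$, every jointly Gaussian $\pi$ has $\mathcal L(\pi)\leq\mathcal L_0$.
\end{lem}
\begin{pf}
With $N$ as in Lemma \ref{lem:lmi}, define $x$, $\delta$, $t\geq0$, $\omega\geq0$, $y$ and $z$ by
\[
x=1+\delta=\frac N{N_0},\quad t^2=\Var'(T),\quad \omega^2=\Var'\Big(T-\frac{kS}N\Big),\quad y=\frac{t^2}{1+t^2},\quad z=\frac{\Var(Y_c)}{N_1}.
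\]
The signal at the licensed receiver is
\begin{equation}\label{eq:sig}
bT-(ab-1)S=-(\beta+m\delta)\,T+mx\,(T-kS/N).
\end{equation}
Let $\phi(x)=x-1-\log x\geq0$. By (\ref{eq:lmi}), (\ref{eq:sig}) and the triangle inequality, $\mathcal L(\pi)\leq\mathcal L_0-\epsilon\phi(z)+G$, where
\begin{equation}\label{eq:G}
G=\epsilon\log\frac{1+(|\beta+m\delta|\,t+mx\omega)^2}{1+t^2}-\phi(x)-x\omega^2 .
\end{equation}
It suffices to treat the case $G>0$.

Since $0<\beta<1$, the logarithm in (\ref{eq:G}) is at most $2\log(1+m|\delta|+mx\omega)\leq2m(|\delta|+x\omega)$. Also $2\epsilon m\omega\leq\omega^2/2+2\epsilon^2m^2$ and $\phi(x)\geq(\sqrt x-1)^2$. So $G>0$ implies
\[
(\sqrt x-1)^2+\tfrac12x\omega^2\leq2\epsilon m|x-1|+2\epsilon^2m^2x .
\]
This forces $\delta=O(\epsilon)$, and then $\omega=O(\epsilon)$. In this range $\phi(x)=\frac12\delta^2(1+O(\epsilon))$. Uniformly in $t$, the fraction in (\ref{eq:G}) equals
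\begin{equation}\label{eq:exp}
1+y\big(\beta^2-1+2m\delta+O(\epsilon^2)\big)+2m\omega\sqrt{y(1-y)}\,(1+O(\epsilon))+O(\omega^2).
\end{equation}
Use $\log(1+v)\leq v$ and maximize the resulting quadratics in $\delta$ and $\omega$. This gives
\[
G\leq\epsilon^2m^2y\,\big[-(1+y_*)+2y+(1-y)+O(\epsilon)\big]=\epsilon^2m^2y\,\big(y-y_*+O(\epsilon)\big).
\]
Hence $G=O(\epsilon^2)$ and, for small $\epsilon$, $t^2\geq y>y_*/2$. Now (\ref{eq:lmi}), with $0$ in place of $k$, gives
\[
z\geq\frac{x(1+t^2)}{1+\zeta}\geq(1-O(\epsilon))\,\frac{1+y_*/2}{1+y_*/4}.
\]
So $\phi(z)$ is bounded below by a positive constant, and $\epsilon\phi(z)>G$ for small $\epsilon$.
\end{pf}

\begin{pf}[ of Theorem \ref{thm:sub}]
We use two Gaussian laws, and compare them through
\[
\ell(\pi)=r+\epsilon\Delta-\E|Y_c-kS|^2/N_0 .
\]
Under $\pi_0$, let $W=S\sim\CN(0,\zeta N_0/k^2)$, let $V\sim\CN(0,N_0-1)$ be independent of $S$, and let $T=kS+V$. Then $r=\log N_0$, $\Delta=0$ and $\ell(\pi_0)=\log N_0-1$. Also $Y_c\sim\CN(0,N_1)$.

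Let $\pi_1$ be the law (\ref{eq:ext}) with
\begin{gather*}
\frac{t^2}{1+t^2}=y=\frac{3y_*}2,\qquad \delta=2\epsilon my,\qquad \omega=\epsilon m\sqrt{y(1-y)},\\
N=(1+\delta)N_0,\qquad \sigma=N(t+\omega)/k .
\end{gather*}
This is allowed for small $\epsilon$, since $N\kappa^2\to N_*y=3/4$. The coefficient of $\xi$ in $T-kS/N$ is $-\omega$, so the triangle inequality applied to (\ref{eq:sig}) is tight. Inequality (\ref{eq:lmi}) is also tight. Therefore $\ell(\pi_1)-\ell(\pi_0)$ equals the value $G_1$ of (\ref{eq:G}) at these parameters. By (\ref{eq:exp}),
\[
G_1=\epsilon^2m^2y(y-y_*)+O(\epsilon^3).
\]
Fix $\epsilon$ so small that $G_1>0$, that Lemma \ref{lem:L} holds, and that $N_1<1+b^2(N_0-1)$. The last condition can be met by the choice of $\zeta$.

Let $\pi_\alpha$ use $\pi_1$ with probability $\alpha$ and $\pi_0$ otherwise, with the indicator of this choice included in $W$. Then $r$, $\Delta$ and $\ell$ are affine in $\alpha$. Let $p_\alpha=(1-\alpha)p_0+\alpha p_1$ be the density of $Y_c$. Since $p_0$ is the $\CN(0,N_1)$ density,
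\[
I(X;Y_c)=\log N_1-1+\E|Y_c|^2/N_1-D(p_\alpha\|p_0),
\]
where $D(\cdot\|\cdot)$ is relative entropy. It follows that
\[
\mathcal L(\pi_\alpha)=\mathcal L_0+\alpha G_1-\epsilon D(p_\alpha\|p_0).
\]
Write $D(p_\alpha\|p_0)=\int p_0\,\psi(p_\alpha/p_0)$, where $\psi(v)=v\log v-v+1$. The function $\psi$ is convex, with $\psi(1)=\psi'(1)=0$. So $\psi(p_\alpha/p_0)/\alpha$ tends to $0$ pointwise as $\alpha\to0$, and it is at most $\psi(p_1/p_0)$. Since $D(p_1\|p_0)<\infty$, dominated convergence gives $D(p_\alpha\|p_0)=o(\alpha)$. Thus $\mathcal L(\pi_\alpha)>\mathcal L_0$ for small $\alpha>0$.

As $\alpha\to0$, $s\to\log N_1$. The other two terms of the minimum in (\ref{eq:ach}) are at least
\[
I(X;Y_p|W)\geq(1-\alpha)\log(1+b^2(N_0-1)),
\]
so they exceed $s$ for small $\alpha$. Fix such an $\alpha$, and let $(P_p,P_c)$ be the input powers under $\pi_\alpha$. In both laws $X_c$ is a function of $(W,V,S)$, and $s\geq r>0$. By Theorem \ref{thm:ach}, the pair $(R_p,R_c)=(s-r,r)$ is achievable. It satisfies
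\[
R_c+\epsilon(R_p+R_c)>\mathcal L_0+\mathrm{cost}(\pi_\alpha).
\]
The cost is increasing and affine in the two powers. So by Lemmas \ref{lem:RG} and \ref{lem:L}, no pair in $\mathcal R_G$ at these powers satisfies this inequality.
\end{pf}

\section{Numerical Results}\label{sec:num}
The example in \cite{SV} has $H_{c,p}=0.799$ and $H_{c,c}=(0.9409,\,-0.9921)^T$. Thus $H_{c,p}^\dagger H_{c,p}\approx0.64$ and $H_{c,c}^\dagger H_{c,c}\approx1.87$. By Theorem \ref{thm:mu}, $\Rin$ is the entire capacity region for these matrices.

To see the effect of the virtual receiver, take the degraded channel with $a=1/2$, $b=2$ and $P_p=P_c=1$. Let $R_c$ be its maximum, one bit. The strong interference bound (\ref{eq:si}) gives $R_p\leq\log_23\approx1.585$ bits. If we use (\ref{eq:o3}) and (\ref{eq:o4}) with $\Gamma_1=\Gamma_c$ and only the extreme choices $\Gamma_0\in\{0,\Gamma_c\}$, we get $R_p\leq\log_2(3/2)\approx0.585$ bits. By Theorem \ref{thm:corner}, the exact value is $\log_2(21/16)\approx0.392$ bits.

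\section{Conclusions}\label{sec:concl}
Dirty paper coding maximizes $\mu R_p+R_c$ on every MIMO cognitive channel when $\mu\geq1$. On scalar and parallel channels with $b\geq1$ and $0\leq ab\leq1$, precoding for a noisier receiver achieves the whole capacity region. For $\mu<1$, the general MIMO channel remains open. So does the scalar channel with $b>1$ and $ab\notin[0,1]$, apart from its corner points and the previously known regimes. Theorem \ref{thm:sub} shows that a full solution must go beyond the Gaussian evaluation of the inner bound of \cite{RTD}.

\end{document}
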